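\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\title[A short proof of a non-linear Groshev theorem]{A short proof of a Groshev theorem in non-linear Diophantine approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Harrap, Hussain and Kristensen on the Lebesgue measure of the set of points $(x,y)$ for which $a^nx+b^my$ is infinitely often close to a $p$-th power. The proof treats all exponents $n,m,p$ at once, and so removes the conditions originally placed on them. The Hausdorff measure and dimension statements follow in the same generality.
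\end{abstract}

\maketitle

\section{Introduction and statements of results}

Groshev's theorem \cite{Gros} decides, by the convergence or divergence of a series, whether a typical linear form comes within a prescribed distance of an integer at infinitely many integer points. The question becomes harder when the variables and the approximating integer are all confined to sparse sets; for one variable see Harman \cite[Chapter 6]{Har}. If they are confined to perfect powers, one meets the small denominators of periodic partial differential equations. Squares come from the wave equation and were treated by Beresnevich, Dodson, Kristensen \& Levesley \cite{BDKL}. Harrap, Hussain \& Kristensen \cite{HHK} went on to consider higher and unlike powers, in the following setting.

Fix $n,m,p\in\N$, and write
\[
h_{a,b}=\max(a^n,b^m),\qquad \sigma=\frac1n+\frac1m+\frac1p .
\]
Given $\psi:\N\to\R_{>0}$, let $W^p_{n,m}(\psi)$ consist of the points $(x,y)\in[0,1)^2$ at which
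\begin{equation}\label{eq:main}
|a^nx+b^my-c^p|<\psi(h_{a,b})
\end{equation}
has infinitely many solutions $(a,b,c)\in\N^2\times\Z_{\ge0}$. The Lebesgue measure of a set $E$ is written $|E|$.

\begin{thm}\label{thm:leb}
Let $n,m,p\in\N$ and suppose that $\psi(q)/q$ is non-increasing. Then
\[
|W^p_{n,m}(\psi)|=
\begin{cases}
0, & \displaystyle\sum_{(a,b)\in\N^2}\psi(h_{a,b})/h_{a,b}^{1-1/p}<\infty,\\[4ex]
1, & \displaystyle\sum_{(a,b)\in\N^2}\psi(h_{a,b})/h_{a,b}^{1-1/p}=\infty.
\end{cases}
\]
The series may be replaced by $\sum_{q\in\N}\psi(q)/q^{2-\sigma}$.
\end{thm}

This contains Theorems 1a and 1b of \cite{HHK}. In those theorems $\psi$ is an \emph{approximating function}, meaning that it decreases to zero. Theorem 1a is the case $n=m$, while Theorem 1b assumes that $n\ne m$, that $\sigma>1$, and that either $p=1$ or $\gcd(n,m)\ge2$.

The only earlier proof that we know of is the one in \cite{HHK}, which develops the method of \cite{BDKL}. It sieves for coprime $a$ and $b$, works inside an arbitrary small ball, and bounds the overlap of two strips \eqref{eq:main} in terms of the angle between them. Large angles, a sequence of intermediate ranges and small angles are handled separately. The arithmetic input is a factorisation of $a_1^nb_2^m-a_2^nb_1^m$, which is where $\gcd(n,m)$ enters.

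We also use a second moment, but we bound the overlap in terms of the distance between the two central lines, counting intercept as well as slope. Nearly parallel strips then need no special treatment, and the resulting sum is symmetric in the three variables $a,b,c$. A single count, given in \S\ref{sec:sum}, estimates it for all exponents. This gives positive measure, and rescaling by rationals gives full measure. There is no sieve, no localisation and no division into cases by angle or exponent. The only results quoted in the proof of Theorem~\ref{thm:leb} are the two Borel--Cantelli lemmas.

Each ingredient has a classical source. The overlap bound is the one behind Kaufman's proof \cite{Kau} of Marstrand's projection theorem. Sorting pairs of integers by their greatest common divisor, so that their ratios become well spaced, is the idea of Fouvry \& Iwaniec \cite[Lemma 1]{FI}. Their estimate concerns two ratios and contains a logarithm, which we could not afford; the point here is that with three ratios the logarithm disappears. Passing from positive to full measure by an invariance is in the spirit of the zero--one laws of Cassels \cite{Cas} and Gallagher \cite{Gal}.

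As in \cite{BDKL,HHK}, mass transference turns the Lebesgue statement into one for Hausdorff measures $\Ha^f$. Thus Theorem 2 of \cite{HHK} and its corollaries also hold for all exponents. A \emph{dimension function} is an increasing function $f:\R_{>0}\to\R_{>0}$ with limit $0$ at $0$.

\begin{thm}\label{thm:haus}
Let $n,m,p\in\N$ and let $\psi$ be an approximating function. Suppose that $f$ and $g(r)=f(r)/r$ are dimension functions and that $f(r)/r^2$ is monotonic. Then
\[
\Ha^f\big(W^p_{n,m}(\psi)\big)=
\begin{cases}
0, & \displaystyle\sum_{(a,b)\in\N^2} g\Big(\frac{\psi(h_{a,b})}{h_{a,b}}\Big)h_{a,b}^{1/p}<\infty,\\[4ex]
\Ha^f\big([0,1)^2\big), & \displaystyle\sum_{(a,b)\in\N^2} g\Big(\frac{\psi(h_{a,b})}{h_{a,b}}\Big)h_{a,b}^{1/p}=\infty.
\end{cases}
\]
\end{thm}

\begin{corollary}\label{cor:dim}
Let $n,m,p\in\N$ and let $\psi$ be an approximating function for which $\lambda_\psi=\liminf_{k\to\infty}\big(-k^{-1}\log_2\psi(2^k)\big)$ is finite. Then
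\[
\dim_H W^p_{n,m}(\psi)=1+\min\Big\{1,\frac{\sigma}{\lambda_\psi+1}\Big\}.
\]
\end{corollary}

\section{Proof of Theorem \ref{thm:leb}}

The letters $H$ and $K$ will always range over $\{1,2,4,8,\dots\}$. Unless marked by a subscript, the constants implied by $\ll$, $\gg$ and $\asymp$ depend on $n,m,p$ only. We read $\min(1,\delta/0)$ as $1$. Put
\[
\Psi(q)=\psi(q)/q,\qquad \mu_H=H^\sigma\Psi(H).
\]

For large $H$ there are $\asymp H^{1/n+1/m}$ pairs $(a,b)$ with $H<h_{a,b}\le 2H$. Since $\Psi$ is non-increasing, their contribution to the first series of Theorem~\ref{thm:leb} is $\ll\mu_H$ and $\gg\mu_{2H}$. The same is true of the terms $H<q\le2H$ of the second series. Hence each series converges exactly when $\sum_H\mu_H$ does.

\subsection{Proof of the convergence part}\label{sec:conv}

Fix $(a,b)$ and let $h=h_{a,b}$. For each $c$, inequality \eqref{eq:main} cuts out a strip in $[0,1)^2$. Integrating first in a variable whose coefficient is $h$, we see that this strip has measure at most $2\Psi(h)$. It is empty unless $c^p<(2+\Psi(1))h$, which leaves $\ll_\psi h^{1/p}$ values of $c$. The measures of all the strips therefore add up to $\ll_\psi\sum_{a,b}\Psi(h_{a,b})h_{a,b}^{1/p}<\infty$, and the first Borel--Cantelli lemma gives $|W^p_{n,m}(\psi)|=0$.

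\subsection{Preliminaries for the divergence part}

From now on $\sum_H\mu_H=\infty$. Let $V(\psi)$ be the set of all $(x,y)\in(0,\infty)^2$ at which \eqref{eq:main} has infinitely many solutions. We shall show that $V(\psi)$ contains almost every point of this quadrant.

\subsubsection{Restrictions on the triples}

Write $(n_1,n_2,n_3)=(n,m,p)$ and $\ba=(a_1,a_2,a_3)$ in place of $(a,b,c)$. We use only the triples in the disjoint boxes
\[
T_H=\{\ba\in\N^3:\ H/2<a_i^{n_i}\le H\ \text{ for } i=1,2,3\}.
\]
Note that $\#T_H\asymp H^\sigma$ for large $H$. For $\ba\in T_H$ the numbers $\alpha_\ba=a_1^n/a_2^m$ and $\beta_\ba=a_3^p/a_2^m$ lie in $(\frac12,2)$, and we define the strip
\[
S_\ba=\{(x,y):\ 0<x<\tfrac12,\ \ 0<\alpha_\ba x+y-\beta_\ba<\Psi(H)\}.
\]
Its measure is $\Psi(H)/2$. Since $\alpha_\ba/2<\beta_\ba<2$, it lies in the rectangle
\[
\Omega=(0,\tfrac12)\times(0,2+\Psi(1)).
\]
Every point of $S_\ba$ satisfies \eqref{eq:main} with the triple $\ba$, because $h=h_{a_1,a_2}\le H$ and hence $a_2^m\Psi(H)\le h\Psi(h)=\psi(h)$. Therefore $\limsup S_\ba\subset V(\psi)\cap\Omega$.

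\subsubsection{Reduction to an overlap estimate}

We use the second Borel--Cantelli lemma in the following standard form \cite[Chapter 1, Lemma 5]{Spr}.

\begin{lem}\label{lem:bc}
If $E_1,E_2,\dots$ are measurable subsets of a set of finite measure and $\sum_i|E_i|=\infty$, then
\[
\big|\limsup_{i\to\infty}E_i\big|\ \ge\ \limsup_{N\to\infty}\frac{\big(\sum_{i\le N}|E_i|\big)^2}{\sum_{i,j\le N}|E_i\cap E_j|}.
\]
\end{lem}

The following estimate is proved in \S\ref{sec:overlap} and \S\ref{sec:sum}. The terms with $\ba=\bb$ are included.

\begin{prop}\label{prop:quasi}
Let $\eta=\min(1/n,1/m,1/p)$. For all $H\le K$,
\[
\sum_{\ba\in T_H}\sum_{\bb\in T_K}|S_\ba\cap S_\bb|\ \ll\ \mu_H\mu_K+(H/K)^\eta\mu_K .
\]
\end{prop}

Assume this for the moment, and let $M=\sum_{H\le Q}\mu_H$ with $Q$ large. The measures of the strips coming from the boxes with $H\le Q$ have sum $\gg M$. The measures of their pairwise intersections have sum $\ll M^2+M$, since the geometric sum $\sum_{H\le K}(H/K)^\eta$ is bounded. As $M\to\infty$ with $Q$, Lemma~\ref{lem:bc} gives
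\begin{equation}\label{eq:positive}
|V(\psi)\cap\Omega|\ge\kappa,
\end{equation}
where $\kappa>0$ depends on $n,m,p$ but not on $\psi$.

\subsubsection{From positive to full measure}

For $j\in\N$ put $\psi_j(q)=q\Psi(jq)/j$. Then $\psi_j(q)/q$ is non-increasing, and the series for $\psi_j$ diverges because $H^\sigma\Psi(jH)\ge2^{-j\sigma}\mu_{2^jH}$. The rectangle belonging to $\psi_j$ lies inside $\Omega$, so \eqref{eq:positive} holds for every $\psi_j$ with the same $\Omega$ and $\kappa$. The sets $V(\psi_j)$ decrease with $j$. Hence $E=\bigcap_jV(\psi_j)$ has measure at least $\kappa$.

We claim that, for all positive rationals $s$ and $t$,
\begin{equation}\label{eq:scale}
(x,y)\in E\quad\Longrightarrow\quad (x/s^n,\,y/t^m)\in V(\psi).
\end{equation}
Let $k$ be a common denominator of $s$ and $t$, put $N=k^{nmp}$, and fix an integer $j\ge N\max(1,s^n,t^m)$. The map
\[
(a,b,c)\mapsto(a',b',c')=(sk^{mp}a,\ tk^{np}b,\ k^{nm}c)
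\]
multiplies each coordinate by a positive integer, and the heights $h=h_{a,b}$ and $h'=h_{a',b'}$ satisfy $h\le h'\le jh$. Each of the infinitely many solutions of $|a^nx+b^my-c^p|<\psi_j(h)$ therefore gives
\[
\Big|a'^n\frac{x}{s^n}+b'^m\frac{y}{t^m}-c'^p\Big|=N|a^nx+b^my-c^p|<h\Psi(jh)\le h'\Psi(h')=\psi(h').
\]
This proves \eqref{eq:scale}.

Suppose that $F=(0,\infty)^2\setminus V(\psi)$ had positive measure. We argue as in Steinhaus's theorem on difference sets. Take the images of $E$ and $F$ under $(x,y)\mapsto(\log x,\log y)$, and choose subsets $E'$ and $F'$ of them with finite positive measure. The function $w\mapsto|E'\cap(F'+w)|$ on $\R^2$ is continuous and has integral $|E'||F'|>0$. But by \eqref{eq:scale} it vanishes on the dense set of points $(n\log s,m\log t)$, which is a contradiction. So $|F|=0$, and it remains only to prove Proposition~\ref{prop:quasi}.

\subsection{Estimating the measure of $S_\ba\cap S_\bb$}\label{sec:overlap}

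Fix $H\le K$ and put $\delta=\Psi(H)\ge\Psi(K)$. For $\ba\in T_H$ and $\bb\in T_K$ define
\[
z_i=n_i\log(b_i/a_i),\qquad d(\ba,\bb)=\max_{i,j}|z_i-z_j|.
\]
We show that
\begin{equation}\label{eq:overlap}
|S_\ba\cap S_\bb|\ \ll\ \Psi(K)\min\Big(1,\frac{\delta}{d(\ba,\bb)}\Big).
\end{equation}
Let $\alpha=\alpha_\bb-\alpha_\ba$ and $\beta=\beta_\bb-\beta_\ba$. Every point of the intersection satisfies $|\alpha x-\beta|<\delta$, and the vertical sections of $S_\bb$ have length $\Psi(K)$. Hence
\[
|S_\ba\cap S_\bb|\le\Psi(K)\min\Big(1,\frac{2\delta}{|\alpha|}\Big)\le\Psi(K)\frac{3\delta}{|\alpha|+\delta}.
\]
We may assume that the intersection is non-empty, and then $|\beta|\le|\alpha|+\delta$. Now $z_1-z_2=\log\alpha_\bb-\log\alpha_\ba$ and $z_3-z_2=\log\beta_\bb-\log\beta_\ba$, and the logarithm is $2$-Lipschitz on $(\frac12,2)$. Thus $d(\ba,\bb)\le2|\alpha|+2|\beta|\le4(|\alpha|+\delta)$, and \eqref{eq:overlap} follows.

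\subsection{Estimating the sum over $\ba$ and $\bb$}\label{sec:sum}

For $R\ge1$, call a set of real numbers \emph{$R$-spaced} if it has at most $R$ elements and any two of them are at least $1/R$ apart.

\begin{lem}\label{lem:grid}
If $X$ is $R_1$-spaced and $Y$ is $R_2$-spaced, then
\[
\sum_{x\in X}\sum_{y\in Y}\min\Big(1,\frac{\delta}{\max(|x|,|y|)}\Big)\ \ll\ 1+\delta\,(R_1R_2+R_1\log R_1+R_2\log R_2).
\]
\end{lem}

\begin{proof}
List the elements as $x_0,x_1,\dots$ and $y_0,y_1,\dots$ in order of increasing absolute value. Then $|x_i|\ge i/(2R_1)$ and $|y_j|\ge j/(2R_2)$, where $i\le R_1-1$ and $j\le R_2-1$. The term with $i=j=0$ is at most $1$. The terms with $j=0<i$ contribute at most $\sum_i2\delta R_1/i\ll\delta R_1\log R_1$, and those with $i=0<j$ are treated in the same way. Since $\max(|x_i|,|y_j|)\ge|x_iy_j|^{1/2}$, the remaining terms contribute at most $2\delta\sum_{i,j\ge1}\big(R_1R_2/(ij)\big)^{1/2}\le8\delta R_1R_2$.
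\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quasi}]
By \eqref{eq:overlap} it is enough to show that
\begin{equation}\label{eq:energy}
\sum_{\ba\in T_H}\sum_{\bb\in T_K}\min\Big(1,\frac{\delta}{d(\ba,\bb)}\Big)\ \ll\ (H/K)^\eta K^\sigma+\delta H^\sigma K^\sigma .
\end{equation}
For $i=1,2,3$ put
\[
A_i=H^{1/n_i},\qquad B_i=K^{1/n_i},\qquad g_i=\gcd(a_i,b_i),\qquad R_i=A_iB_i/g_i^2.
\]
Here $g_i\le A_i\le B_i$, so $R_i\ge1$. Once $g_i$ is fixed, the pair $(a_i,b_i)$ is determined by the reduced fraction $v/u=b_i/a_i$, in which $u\le A_i/g_i$ and $v\le B_i/g_i$. So there are at most $R_i$ such pairs. If $v/u$ and $v'/u'$ are two different fractions of this kind, then $vu'$ and $v'u$ are different integers in $[1,R_i]$, and their logarithms differ by at least $1/R_i$. Thus \emph{for fixed $g_i$, the values of $z_i$ are distinct and form an $R_i$-spaced set.}

The statement \eqref{eq:energy} is unchanged when the three coordinates are permuted along with their exponents. It therefore suffices to bound the terms in which the largest of the three ratios $g_i/A_i$ is
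\[
\rho=g_3/A_3\le1.
\]

First fix $a_3,b_3,g_1,g_2$ and sum over $a_1,b_1,a_2,b_2$. Since $d(\ba,\bb)\ge\max(|z_1-z_3|,|z_2-z_3|)$, we may apply Lemma~\ref{lem:grid} to the values of $z_1-z_3$ and of $z_2-z_3$. We have $\log R_1\le2\log K\ll B_2$ and likewise $\log R_2\ll B_1$, so the sum is
\[
\ll\ 1+\delta\,(R_1+B_1)(R_2+B_2).
\]

Next sum over $g_1\le\rho A_1$ and $g_2\le\rho A_2$. As $\sum_{g_i\le A_i}(R_i+B_i)\le3A_iB_i$, the result is
\[
\ll\ \rho^2A_1A_2+\delta A_1B_1A_2B_2 .
\]

Finally sum over the pairs $(a_3,b_3)$, of which there are at most $R_3$ for each value of $g_3$. The total is
\[
\ll\ \sum_{g_3\le A_3}\frac{A_3B_3}{g_3^2}\Big(\frac{g_3^2}{A_3^2}A_1A_2+\delta A_1B_1A_2B_2\Big)\ \ll\ A_1A_2B_3+\delta H^\sigma K^\sigma .
\]
Since $A_1A_2B_3=(H/K)^{1/n_1+1/n_2}K^\sigma\le(H/K)^\eta K^\sigma$, this proves \eqref{eq:energy}. Proposition~\ref{prop:quasi} and Theorem~\ref{thm:leb} follow.
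\end{proof}

\section{Proof of Theorem \ref{thm:haus}}

Recall that $\Ha^f(F)$ is the limit, as $\varepsilon\to0$, of the infimum of $\sum_if(\operatorname{diam}D_i)$ over countable covers of $F$ by discs $D_i$ of diameter at most $\varepsilon$. For $f(r)=r^s$ it is written $\Ha^s(F)$, and $\dim_HF=\inf\{s>0:\Ha^s(F)=0\}$. We keep the notation $\Psi(q)=\psi(q)/q$ and $h=h_{a,b}$. Now $\Psi$ decreases to zero.

Suppose that the series converges. For large $h$, each of the $\ll h^{1/p}$ non-empty strips attached to $(a,b)$ in \S\ref{sec:conv} can be covered by $\ll1/\Psi(h)$ discs of diameter $\Psi(h)$. The discs coming from all pairs with $h>Q$ cover $W^p_{n,m}(\psi)$, and
\[
\sum_if(\operatorname{diam}D_i)\ \ll\sum_{(a,b):\ h>Q}g(\Psi(h))\,h^{1/p}\ \longrightarrow\ 0\qquad(Q\to\infty).
\]
Hence $\Ha^f(W^p_{n,m}(\psi))=0$.

For the divergence part we follow \cite{BDKL,HHK} in using the mass transference principle for linear forms of Beresnevich \& Velani \cite{BV}. We quote the planar case of the version due to Allen \& Beresnevich.

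\begin{thm*}[{\cite[Theorem 1]{AB}}]
Fix a norm on $\R^2$. Let $(L_j)$ be a sequence of lines, let $\Upsilon=(\Upsilon_j)$ be a sequence of non-negative numbers tending to zero, and put
\[
\Lambda(\Upsilon)=\{\mathbf{x}\in\R^2:\ \operatorname{dist}(\mathbf{x},L_j)<\Upsilon_j\text{ for infinitely many }j\}.
\]
Let $f$ and $g(r)=f(r)/r$ be continuous dimension functions with $f(r)/r^2$ monotonic. If $\Lambda(g(\Upsilon))$ has full Lebesgue measure in a ball $B$, then $\Ha^f(B\cap\Lambda(\Upsilon))=\Ha^f(B)$.
\end{thm*}

Suppose that the series diverges. If $f(r)/r^2$ is bounded near $0$, then $g(r)\ll_f r$ for small $r$, and so the series of Theorem~\ref{thm:leb} diverges too. The complement of $W^p_{n,m}(\psi)$ in $[0,1)^2$ is then Lebesgue null, hence $\Ha^f$-null, and we are done.

Otherwise $f(r)/r^2$ is non-increasing and tends to infinity as $r\to0$, so every ball has infinite $\Ha^f$-measure. Moreover $f(r)\le f(Cr)\le C^2f(r)$ for $C\ge1$. It follows that $f$ and $g$ are continuous, and that changing the norm, or using radii in place of diameters, alters $\Ha^f$ by a bounded factor only.

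Use the norm $|x|+|y|$, in which the distance from $(x,y)$ to the line $a^nx+b^my=c^p$ is $|a^nx+b^my-c^p|/h$. Enumerate the triples $(a,b,c)$ with $c^p\le3h$, and attach to each its line and the number $\Upsilon=\Psi(h)$. Put $\theta(q)=q\,g(\Psi(q))$. Both $\Psi$ and $g\circ\Psi$ tend to zero. So, at any point of the unit square, all but finitely many solutions of \eqref{eq:main}, for $\psi$ or for $\theta$, have $c^p\le3h$. Therefore
\[
\Lambda(\Upsilon)\cap[0,1)^2=W^p_{n,m}(\psi),\qquad \Lambda(g(\Upsilon))\cap[0,1)^2=W^p_{n,m}(\theta).
\]
The function $\theta$ need not be monotonic, but $\theta(q)/q$ is non-increasing, and the series of Theorem~\ref{thm:leb} for $\theta$ is the series of Theorem~\ref{thm:haus} for $\psi$. Hence $|W^p_{n,m}(\theta)|=1$. Mass transference, applied to any ball inside the square, now gives $\Ha^f(W^p_{n,m}(\psi))=\infty=\Ha^f([0,1)^2)$. This proves Theorem~\ref{thm:haus}.

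To deduce Corollary~\ref{cor:dim}, take $f(r)=r^s$ with $1<s\le2$. By the comparison at the start of \S2, applied to $\theta$, the series of Theorem~\ref{thm:haus} converges exactly when $\sum_k2^{k\sigma}\Psi(2^k)^{s-1}$ does. By the root test, the latter series converges if $(s-1)(\lambda_\psi+1)>\sigma$ and diverges if $(s-1)(\lambda_\psi+1)<\sigma$. The dimension formula follows.

\end{document}
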